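\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Problem}[Definition]{Problem}
\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\al}{\alpha}\newcommand{\ga}{\gamma}\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}\newcommand{\si}{\sigma}\newcommand{\Om}{\Omega}
\newcommand{\N}{\mathbb{N}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\K}{\Bbbk}\newcommand{\Be}{\mathbf{e}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\CA}{\mathcal{A}}\newcommand{\CC}{\mathcal{C}}\newcommand{\CI}{\mathcal{I}}
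\DeclareMathOperator{\Specm}{Specm}\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cone}{Cone}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lc}{lc}

\title[Weight modules and shortest lattice paths]{Weight modules over twisted generalized Weyl algebras and shortest lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the simple weight modules over twisted generalized Weyl algebras of arbitrary rank, including those with inner breaks, on every orbit that satisfies a local condition. The condition always holds when the base ring is a Dedekind domain, when it is a polynomial ring on which the automorphisms act by translations, and for quantized Weyl algebras. A module is given by a subquiver of the orbit consisting of shortest lattice paths, together with a module over an explicit crossed product.

Over a Dedekind domain we find all these subquivers. On a finite orbit they come from the faces of a polytope. This extends Hartwig's classification for noncommutative Kleinian fiber products and solves his problem on their quantum analogs at roots of unity. For translations in several variables, any hypersurface in a torus can occur as a parameter space of simple modules.

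Lastly we show that the local condition cannot be dropped. Without it, the problem contains the classification of simple modules over all Weyl algebras and over a free algebra.
\end{abstract}
\maketitle

\section{Introduction}
We begin with the algebras under study, with what is known about their weight modules, and with the lattice paths that we use to classify them. Section \ref{sec:main} lists the four main theorems. Section \ref{sec:words} collects facts about words in the generators, and Sections \ref{sec:A}--\ref{sec:D} contain the proofs, one theorem per section. Section \ref{sec:end} says what remains open.

\subsection*{Notation and terminology}
The ground field is $\K$, modules are left modules, and $\Be_1,\dots,\Be_n$ is the standard basis of $\Z^n$. The local ring of $R$ at $\Fm$ is $R_\Fm$. A \emph{crossed product} $K*H$ is an $H$-graded ring with degree zero part $K$ and a unit in each degree. A \emph{quantum torus} is a crossed product $\K*\Z^s$ in which $\K$ is central.

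\subsection{Twisted generalized Weyl algebras}
Let $R$ be a commutative $\K$-algebra with commuting $\K$-automorphisms $\si_1,\dots,\si_n$. Let $t_1,\dots,t_n\in R$ be non-zero-divisors, and let $\mu_{ij}\in\K^\times$ for $i\ne j$. Put $\si_x=\prod_i\si_i^{x_i}$ for $x\in\Z^n$.

\begin{Definition}[\cite{MT,MPT}]
Let $\tilde\CA$ be generated over $R$ by $X_1^\pm,\dots,X_n^\pm$, with relations
\[
X_i^\pm r=\si_i^{\pm1}(r)X_i^\pm,\qquad X_i^-X_i^+=t_i,\qquad X_i^+X_i^-=\si_i(t_i),\qquad X_i^+X_j^-=\mu_{ij}X_j^-X_i^+
\]
for $r\in R$ and $i\neq j$. It is $\Z^n$-graded by $\deg X_i^\pm=\pm\Be_i$. The \emph{twisted generalized Weyl algebra (TGWA)} of rank $n$ is $\CA=\tilde\CA/\CI$, where $\CI$ is the largest graded ideal with $\CI_0=0$.
\end{Definition}

We always assume the consistency equations
\begin{equation}\label{eq:cons}
t_it_j=\mu_{ij}\mu_{ji}\,\si_i^{-1}(t_j)\,\si_j^{-1}(t_i),\qquad t_k\,\si_i\si_j(t_k)=\si_i(t_k)\,\si_j(t_k)\qquad(i,j,k\text{ distinct}).
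\end{equation}
By \cite[Thm.~A]{FH} they are equivalent to the injectivity of $R\to\CA$, and then $\tilde\CA_0=\CA_0=R$.

An $\CA$-module $M$ is a \emph{weight module} if it is the sum of the spaces $M_\Fm=\{v\in M\mid\Fm v=0\}$ with $\Fm\in\Specm(R)$. If $M$ is simple, then $\Supp(M)=\{\Fm\mid M_\Fm\ne0\}$ lies in a single $\Z^n$-orbit $\Om$. We write $G\subseteq\Z^n$ for the common stabilizer of the points of $\Om$. We say that $M$ has \emph{inner breaks} if for some $i$ and some $\Fm\ni t_i$, either $X_i^+M_\Fm\neq0$ or $X_i^-M_{\si_i(\Fm)}\ne0$. These are the proper inner breaks of \cite{Har06}.

\subsection{Earlier classifications}
In rank one, the weight modules were classified by Drozd, Guzner and Ovsienko \cite{DGO}. In higher rank, classes of simple weight modules were constructed in \cite{MT,MPT}, and Hartwig \cite{Har06} described those without inner breaks. Gaddis, Rosso and Won \cite{GRW1,GRW2} treat the related Bell--Rogalski algebras, on torsion-free orbits in any rank and partly on finite orbits in rank one.

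The work closest to ours is \cite{Har16}. It concerns the \emph{noncommutative Kleinian fiber products}, that is, the TGWAs of rank two over $\C[u]$ with translations $\si_i$. Its Theorem~B classifies their simple weight modules by the connected components of a cylinder cut along a vertex configuration, and the main step is to show that inner breaks do not occur. The quantum analog at a root of unity is left there as a problem. Hartwig and Rosso \cite{HR} later classified the algebras themselves for translations in any number of variables and any rank. We know of no classification of the simple weight modules in that generality, nor of one over Dedekind domains in higher rank. In both settings inner breaks do occur.

\subsection{Admissible orbits}
\begin{Definition}\label{def:adm}
The orbit $\Om$ is \emph{admissible} if there are factorizations $t_i=a_ib_i$ in $R$ such that, for every $\Fm\in\Om$, the ring $R_\Fm$ is an integrally closed domain and
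\[
\si_j(a_i)\in R_\Fm^\times a_i\quad(j\ne i),\qquad\qquad \si_g(b_i)\in R_\Fm^\times b_i\quad(g\in G).
\]
\end{Definition}

\begin{Example}[Dedekind domains]
If $R_\Fm$ is a discrete valuation ring, take $a_i=1$. An automorphism of $R_\Fm$ preserves the valuation, so $\Om$ is admissible, whatever the $\si_i$ are.
\end{Example}

\begin{Example}[Translations]
If $R_\Fm$ is an integrally closed domain and $G$ acts trivially on $R$, take $a_i=1$. For $\K$ algebraically closed of any characteristic, this covers every orbit of additive shifts on $\K[u_1,\dots,u_d]$ and of multiplicative shifts on $\K[u_1^{\pm1},\dots,u_d^{\pm1}]$. In particular it covers all the algebras of \cite{HR} over such a field.
\end{Example}

\begin{Example}[Type $(A_1)^n$]
If $R$ is an integrally closed domain and $\si_j(t_i)\in R^\times t_i$ for $j\neq i$, take $b_i=1$. This covers the generalized Weyl algebras of any rank over $R$, and the quantized Weyl algebras for all parameters.
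\end{Example}

\subsection{Walks and regions}
Let $Q$ be the quiver with vertex set $\Om$ and with an arrow $X_i^\pm\colon\Fm\to\si_i^{\pm1}(\Fm)$ for each vertex and each generator. The arrows $X_i^+$ at $\Fm$ and $X_i^-$ at $\si_i(\Fm)$ together form an \emph{edge}, which is \emph{broken} if $t_i\in\Fm$.

A word $\ga$ in the generators, read from right to left, is the same as a walk in $Q$ from a given vertex. It is also a lattice path in $\Z^n$ from $0$ to $\deg\ga$. The walk is closed if and only if $\deg\ga\in G$. We write $X_\ga$ for the value of $\ga$ in the algebra. The lattice edge $e=\{x,x+\Be_i\}$ has the \emph{label} $t_e=\si_x^{-1}(t_i)$, and $t(\ga)$ denotes the product of the labels along $\ga$.

Let $\Om$ be admissible, let $\Fm\in\Om$, and let $F$ be the fraction field of $R_\Fm$. A valuation $v$ of $F$, of any rank, is \emph{centered at $\Fm$} if $v\ge0$ on $R_\Fm$ and $v>0$ on $\Fm$. We regard $v(t(\ga))$ as the length of $\ga$.

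\begin{Definition}\label{def:region}
Let $D$ be a strongly connected subquiver of $Q$, possibly a single vertex. Choose a base vertex $\Fm$ in $D$, and let $W_D$ be the set of closed walks in $D$ at $\Fm$. We say that $D$ is \emph{$v$-geodesic} if, for every $\ga\in W_D$ and every word $\de$ with $\deg\de=\deg\ga$,
\[
v(t(\de))\ge v(t(\ga)),\quad\text{with equality if and only if }\de\in W_D.
\]
We call $D$ a \emph{region} if it is $v$-geodesic for some $v$ centered at $\Fm$.
\end{Definition}

The base vertex does not matter. Indeed, let $s$ and $s'$ be walks in $D$ from $\Fm$ to $\Fm'$ and back. Comparing $s'\ga s$ with $s'\de s$ shows that $D$ is geodesic at $\Fm'$ for the valuation $v\circ\si_{\deg s}^{-1}$.

Several of our tools come from elsewhere. The reduction to a single weight space is from \cite{DFO,MPT,Har06}. The idea of measuring a path by the broken edges it crosses, and of shortening a long loop by moving it away from them, is from \cite{Har16}. The polytope in Theorem \ref{thm:B} is the dual unit ball of a stable norm, which in rank two is an intersection norm in the sense of \cite{CD}. The quivers $Q_\theta$ in that theorem are the critical graphs of max-plus algebra \cite{BCOQ}.

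\section{Main results}\label{sec:main}

\subsection{Classification on admissible orbits}
When the labels are inverted, each $X_\ga$ becomes invertible, and words of the same degree differ by a factor:
\[
X_\de=X_\ga\,r(\ga,\de).
\]
We view $r(\ga,\de)$ in $F^\times$. Over $F$, the closed walks at $\Fm$ span a crossed product $E=F*G$; see Section \ref{sec:words}. To a strongly connected subquiver $D$ with base vertex $\Fm$ we attach:
\begin{itemize}
\item the group $H_D\subseteq G$ generated by the degrees of the walks in $W_D$;
\item the ring $R_D\subseteq F$ generated over $R_\Fm$ by all $r(\ga,\de)$ with $\ga\in W_D$ and $\deg\de=\deg\ga$;
\item the ideal $I_D$ of $R_D$ generated by $\Fm$ and by those of the $r(\ga,\de)$ that have $\de\notin W_D$;
\item the quotient $K_D=R_D/I_D$;
\item the ring $L_D\subseteq E$ generated by $R_D$ and the $X_\ga^{\pm1}$ with $\ga\in W_D$.
\end{itemize}

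\begin{MainTheorem}\label{thm:A}
Let $\CA$ be a TGWA of any rank and let $\Om$ be an admissible orbit.
\begin{enumerate}[{\rm (i)}]
\item $D$ is a region if and only if $K_D\ne0$. In that case $B_D=L_D/I_DL_D$ is a crossed product $K_D*H_D$.
\item Let $B_D^+\subseteq B_D$ be the subring generated by $R/\Fm$ and the $X_\ga$ with $\ga\in W_D$. The isoclasses of simple weight modules supported in $\Om$ are in bijection with the pairs $(D,N)$, where $D$ is a region and $N$ is an isoclass of $B_D$-modules that are simple over $B_D^+$.
\item The support of the corresponding module $M(D,N)$ is the vertex set of $D$, and $M(D,N)_\Fm=N$. The arrows of $D$ act bijectively between weight spaces, and all other arrows act by zero. So the module has inner breaks if and only if $D$ contains an arrow of a broken edge.
\item Let $\K$ be algebraically closed. The modules with quiver $D$ and finite-dimensional weight spaces correspond bijectively to the following data: a finite $H_D$-orbit of homomorphisms $z\colon K_D\to\K$, and an isoclass of finite-dimensional simple modules over the quantum torus $(K_D/\ker z)*\mathrm{Stab}_{H_D}(z)$.
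\end{enumerate}
\end{MainTheorem}

A quantum torus has finite-dimensional modules exactly when its commutation factors are roots of unity, and the simple ones are then known; see \cite[\S4]{Har06}. As in \cite{Har06}, we do not describe infinite-dimensional modules over crossed products any further.

\subsection{Regions over Dedekind domains}
Suppose that $R_\Fm$ is a discrete valuation ring for $\Fm\in\Om$. The \emph{length} $w$ of the arrow $X_i^+$ at $\Fm$, and of its opposite, is the order of vanishing of $t_i$ at $\Fm$. When $\Om$ is finite, put
\[
P=\{\theta\in\R^n\mid\theta\cdot\deg\ga\le w(\ga)\text{ for all closed walks $\ga$ in }Q\}.
\]
It suffices to test the finitely many simple cycles, and $G$ has finite index in $\Z^n$. So $P$ is a centrally symmetric polytope.

For $\theta\in P$, let $Q_\theta$ consist of all vertices of $Q$ and the arrows of the closed walks for which equality holds. It depends only on the smallest face of $P$ containing $\theta$. For a region $D$, let $\Cone(D)\subseteq\R^n$ be the polyhedral cone spanned by the degrees of its closed walks. For a face $\Phi$ of this cone, let $D_\Phi$ consist of the vertices of $D$ and the arrows of the closed walks in $D$ with degree in $\Phi$.

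\begin{MainTheorem}\label{thm:B}
Suppose that $R_\Fm$ is a discrete valuation ring for $\Fm\in\Om$. Then $B_D=(R/\Fm)*H_D$ for every region $D$, and the regions are as follows.
\begin{enumerate}[{\rm (i)}]
\item Suppose that $\Om$ is infinite and has finitely many broken edges. (The second condition is automatic if $R$ is a Dedekind domain.) Then the regions are the connected components of $Q$ with its broken edges removed, and no simple weight module supported in $\Om$ has inner breaks.
\item Suppose that $\Om$ is finite. Then
\begin{enumerate}[{\rm (a)}]
\item for $\theta\in P$, every connected component of $Q_\theta$ is a region;
\item for a region $D$ and a face $\Phi$ of $\Cone(D)$, every connected component of $D_\Phi$ is a region.
\end{enumerate}
Every region is obtained from {\rm (a)} followed by at most $n$ applications of {\rm (b)}. If $n\le2$, then {\rm (a)} alone gives all regions.
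\end{enumerate}
\end{MainTheorem}

For $R=\C[u]$, $n=2$ and translations, part (i) gives back the classification in \cite[Thm.~B]{Har16}. Part (ii) settles the root of unity problem of \cite[\S7]{Har16}, as follows.

Let $\al_1\le0\le\al_2$ be coprime integers. A vertex configuration $\mathscr L$ is a pair of finitely supported functions $\mathscr L_1,\mathscr L_2\colon\Z\to\N$ satisfying the ice rule
\[
\mathscr L_1(a)+\mathscr L_2(a)=\mathscr L_1(a+\al_2)+\mathscr L_2(a+\al_1).
\]
We take its quantum algebra $\CA_q(\mathscr L)$ to be the TGWA with $\mu_{ij}=1$ and
\[
R=\C[u^{\pm1}],\qquad\si_i(u)=q^{-\al_i}u,\qquad t_i=\prod_{a\in\Z}\Big(\frac{q^{-a}u-q^au^{-1}}{q-q^{-1}}\Big)^{\mathscr L_i(a)}.
\]
The ice rule implies \eqref{eq:cons}.

\begin{Corollary}\label{cor:q}
Let $q$ be a root of unity of order $\ell\ge3$.
\begin{enumerate}[{\rm (i)}]
\item Every simple $\CA_q(\mathscr L)$-module is a weight module. The isoclasses are in bijection with the pairs $(D,\xi)$, where $D$ is a component of some $Q_\theta$ on some orbit and $\xi\in(\C^\times)^{\rank H_D}$. The dimension of the module is the number of vertices of $D$.
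\item Suppose that an orbit has a broken edge, and also a closed walk of nonzero degree and length zero. Then its regions are the components of $Q$ with the broken edges removed, and exactly two more. Each of these two carries a two-parameter family of $\ell$-dimensional simple modules with inner breaks.
\end{enumerate}
\end{Corollary}

\subsection{Translations in several variables}
\begin{MainTheorem}\label{thm:C}
Let $R=\C[u_1,\dots,u_d]$, let the $\si_i$ be translations, and let $\mu_{ij}=1$.
\begin{enumerate}[{\rm (i)}]
\item Every simple weight module has weight spaces of dimension at most one. The isoclasses are in bijection with the triples $(D,z,\xi)$, where $D$ is a region of some orbit, $z\in\Specm(K_D)$, and $\xi\in(\C^\times)^{\rank H_D}$. The points $z$ are obtained by reducing the $r(\ga,\de)$ at the valuations $v$, centered at $\Fm$ and with residue field $\C$, for which $D$ is $v$-geodesic.
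\item Let $f\in\C[x_0,\dots,x_s]$ be homogeneous of degree $c\ge1$, or zero. Suppose that
\[
Y=\{z\in(\C^\times)^s\mid f(1,z_1,\dots,z_s)=0\}
\]
is nonempty. Then some such TGWA, of rank two in $s+2$ variables, has a region whose simple modules are parametrized by $Y\times\C^\times$. They have dimension $s+2$ and they have inner breaks.
\end{enumerate}
\end{MainTheorem}

Taking $s=0$ and $f=0$ shows that inner breaks appear already for translations in two variables. Part (ii) also shows that the rings $K_D$ cannot be replaced by purely combinatorial data.

\subsection{Orbits that are not admissible}
One would like to have Theorem \ref{thm:A} for every orbit. This is impossible.

\begin{MainTheorem}\label{thm:D}
For each algebra $\Lambda$ below there are a TGWA $\CA$ over a ring $R$, a maximal ideal $\Fm$ fixed by all $\si_i$, and a surjection $\CA\to\Lambda$ that kills $\Fm$:
\begin{enumerate}[{\rm (i)}]
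\item $\Lambda$ is the $d$-th Weyl algebra over $\C$, and $R$ is a polynomial ring in $d+1$ variables;
\item $\Lambda$ is the free algebra $\C\langle x,y\rangle$, the rank is two, and $R$ is an integrally closed domain.
\end{enumerate}
Thus every simple $\Lambda$-module is a simple weight $\CA$-module with support $\{\Fm\}$.
\end{MainTheorem}

For example, $\partial$ acts on $\C[y]$ neither by zero nor injectively. So Theorem \ref{thm:A}(iii), which holds for all automorphisms of $\C[u]$, fails for some automorphisms of $\C[u_1,u_2]$. Wildness was noted in \cite[Rem.~1]{MT} for the larger algebra $\tilde\CA$. Theorem \ref{thm:D} concerns its quotient $\CA$.

\section{Words in twisted generalized Weyl algebras}\label{sec:words}
The \emph{hyperplane} of the lattice edge $\{x,x+\Be_i\}$ is the set of all edges $\{y,y+\Be_i\}$ with $y_i=x_i$. A word is \emph{monotone} if there is no $i$ for which it contains both $X_i^+$ and $X_i^-$. Let $\bar\ga$ be the word $\ga$ reversed and with all signs changed. We use two moves on words.
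\begin{itemize}
\item[(M1)] Insert or delete a pair $X_i^\mp X_i^\pm$. If the pair runs back and forth along $e$, inserting it multiplies $X_\ga$ on the right by $t_e$.
\item[(M2)] Exchange adjacent letters $X_i^+$ and $X_j^-$ with $i\ne j$. This multiplies $X_\ga$ by $\mu_{ij}^{\pm1}$, and it does not change how often any hyperplane is crossed.
\end{itemize}
Part (b) of the next lemma refines \cite[Lem.~3.2]{Har06}.

\begin{Lemma}\label{lem:words}
The following hold in $\tilde\CA$.
\begin{enumerate}[{\rm (a)}]
\item $X_{\bar\ga}X_\ga=t(\ga)$.
\item $X_\ga=X_{\ga'}c$, where $\ga'$ is monotone and $c$ is a nonzero scalar times a product of labels. The product involves an edge of every hyperplane that $\ga$ crosses more than once.
\item Any two words of the same degree are connected by the moves {\rm (M1)} and {\rm (M2)}.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Apply (M1) repeatedly, starting in the middle.

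(b) If $\ga$ is not monotone, choose letters $X_i^+$ and $X_i^-$ at minimal distance, the minimum being over all $i$. The word between them is monotone and does not involve $i$. By (M2) we can sort its letters by sign, and then move $X_i^+$ past the negative letters and $X_i^-$ past the positive ones until the two meet. Deleting them lowers the crossing number of one hyperplane by two and produces a label from that hyperplane. Repeat until the word is monotone. It then crosses each hyperplane at most once.

(c) Letters of equal sign and different indices can be exchanged by
\[
X_j^+X_i^+\to X_j^+X_i^+X_j^-X_j^+\to X_j^+X_j^-X_i^+X_j^+\to X_i^+X_j^+,
\]
and likewise with all signs reversed. So any word can be sorted by index and then cancelled to a form that depends only on its degree.
\end{proof}

Let $T\subseteq R$ be the multiplicative set generated by the labels. It is stable under the $\si_i^{\pm1}$, so it is an Ore set. For part (a) below, compare \cite{FH} and \cite[\S3.2]{Har16}.

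\begin{Lemma}\label{lem:ratio}
\begin{enumerate}[{\rm (a)}]
\item $\CI=\{a\in\tilde\CA\mid at=0\text{ for some }t\in T\}$.
\item $\CA$ embeds in $\CA T^{-1}$, which is a crossed product of $\Z^n$ over $RT^{-1}$ in which every $X_\ga$ is a unit.
\item If $\deg\ga=\deg\de$, then $r(\ga,\de)=X_\ga^{-1}X_\de$ satisfies
\begin{equation}\label{eq:square}
r(\ga,\de)^2\in\K^\times\,t(\de)/t(\ga).
\end{equation}
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) We may take $a$ homogeneous. If $a\in\CI$ and $\deg\ga=\deg a$, then $aX_{\bar\ga}\in\CI_0=0$, so $a\,t(\ga)=0$. Conversely, let $at=0$, and let $b,c$ be homogeneous with $bac\in R$. Then $bac\,\si_{\deg c}^{-1}(t)=batc=0$, so $bac=0$. Hence $a$ generates a graded ideal with zero part $0$.

(b) This follows from (a) and Lemma \ref{lem:words}(a).

(c) By Lemma \ref{lem:words}(c), we may assume that $\de$ arises from $\ga$ by one move. For an insertion, $r(\ga,\de)=t_e$ and $t(\de)=t(\ga)t_e^2$. For (M2), $r(\ga,\de)$ is a scalar. The words $\bar\ga$ and $\bar\de$ then also differ by (M2), so $t(\de)\in\K^\times t(\ga)$ by Lemma \ref{lem:words}(a).
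\end{proof}

Now suppose that $R_\Fm$ is a domain with fraction field $F$. The elements of $T$ are nonzero in $F$, and $G$ acts on $R_\Fm$ and on $F$. By localization we obtain $G$-graded rings
\[
\CC=\bigoplus_{g\in G}\CA_g\otimes_RR_\Fm\ \subseteq\ E=\bigoplus_{g\in G}\CA_g\otimes_RF=F*G.
\]
The space $\CC_g$ is spanned over $R_\Fm$ by the $X_\ga$ with $\deg\ga=g$, and even by the monotone ones. Put $\CC_\Fm=\CC/\CC\Fm=\bigoplus_{g\in G}\CA_g/\CA_g\Fm$.

\begin{Proposition}[{\cite[Prop.~7.2]{MPT}, \cite[Thm.~18]{DFO}}]\label{prp:cyclic}
The map $M\mapsto M_\Fm$ is a bijection from the isoclasses of simple weight $\CA$-modules with $M_\Fm\ne0$ to the isoclasses of simple $\CC_\Fm$-modules.
\end{Proposition}

The inverse sends $N$ to the unique simple quotient of $(\CA/\CA\Fm)\otimes_{\CC_\Fm}N$.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}
In this section $\Om$ is admissible and $\Fm\in\Om$.

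\subsection{Commutation of closed walks}
For $e=\{x,x+\Be_i\}$, put $a_e=\si_x^{-1}(a_i)$ and $b_e=\si_x^{-1}(b_i)$, so that $t_e=a_eb_e$. Definition \ref{def:adm}, applied along the orbit, shows that up to factors in $R_\Fm^\times$,
\begin{equation}\label{eq:ab}
\text{$a_e$ depends only on the hyperplane of $e$,}\qquad b_{e+g}=b_e\quad(g\in G).
\end{equation}
Call a hyperplane a \emph{wall} if $a_e\in\Fm$ for its edges. The set of walls is stable under $G$, because $G$ fixes $\Fm$. Call a word \emph{taut} if it crosses no wall more than once. Monotone words are taut. By Lemma \ref{lem:words}(b),
\begin{equation}\label{eq:nontaut}
\text{if $\ga$ is not taut, then $X_\ga=X_{\ga'}c$ with $\ga'$ monotone and $c\in\Fm$.}
\end{equation}

\begin{Lemma}\label{lem:comm}
Let $\ga$ and $\de$ be closed walks at $\Fm$, of degrees $g$ and $h$.
\begin{enumerate}[{\rm (a)}]
\item The word $\ga\de$ is taut if and only if $\ga$ and $\de$ are taut and $g_ih_i\ge0$ for each direction $i$ in which there is a wall. In particular, $\ga\de$ is taut if and only if $\de\ga$ is.
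\item If $\ga\de$ is taut, then $X_\ga X_\de\in X_\de X_\ga R_\Fm^\times$.
\item $X_\ga$ is a normal element of $\CC_\Fm$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Since the walls are $G$-stable, we may assume that $\ga$ and $\de$ are taut. Suppose that there is a wall in direction $i$. The positions of the walls in this direction form a nonempty subset of $\frac12+\Z$ that is stable under translation by $g_i$ and by $h_i$. The path $\ga\de$ crosses once each wall between $0$ and $h_i$, then once each wall between $h_i$ and $h_i+g_i$, and no others. If $g_ih_i\ge0$, these two intervals do not overlap. Otherwise they overlap in an interval of length $\min(|g_i|,|h_i|)$, which contains a wall.

(b) The paths $\ga\de$ and $\de\ga$ are taut and have the same end point. So they cross the same walls, once each. By \eqref{eq:ab}, the products of the $a_e$ along the two paths agree up to a unit of $R_\Fm$, and so do the products of the $b_e$. By \eqref{eq:square}, $r(\de\ga,\ga\de)^2\in R_\Fm^\times$. As $R_\Fm$ is integrally closed, $r(\de\ga,\ga\de)\in R_\Fm^\times$.

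(c) If $\ga\de$ is not taut, then both $X_\ga X_\de$ and $X_\de X_\ga$ vanish in $\CC_\Fm$, by (a) and \eqref{eq:nontaut}. Otherwise (b) applies. Finally, the $X_\de$ span $\CC_\Fm$ over $R/\Fm$, and $X_\ga$ normalizes $R/\Fm$.
\end{proof}

\subsection{The quiver of a simple module}
Let $M$ be a simple weight module supported in $\Om$. Let $D(M)$ be the subquiver of $Q$ with vertex set $\Supp(M)$ whose arrows are those that do not act by zero.

\begin{Lemma}\label{lem:quiver}
The quiver $D(M)$ is strongly connected, and each of its arrows acts bijectively.
\end{Lemma}
\begin{proof}
Each nonzero weight space generates $M$. So any two points of $\Supp(M)$ are joined by a walk that acts nontrivially, and such a walk lies in $D(M)$.

A normal element acts on a simple module by zero or bijectively, since its kernel and image are submodules. By Proposition \ref{prp:cyclic} and Lemma \ref{lem:comm}(c), every closed walk acts in one of these two ways on the weight space at its starting point.

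Let $a\colon\Fm'\to\Fm''$ be an arrow of $D(M)$. Since $X_aM_{\Fm'}$ generates $M$, there is a walk $s$ from $\Fm''$ to $\Fm'$ such that $X_sX_a$ is nonzero on $M_{\Fm'}$, hence bijective. So $X_a$ is injective and $X_s$ maps $M_{\Fm''}$ onto $M_{\Fm'}$. Then $X_aX_s$ is nonzero on $M_{\Fm''}$, hence bijective, and $X_a$ is surjective.
\end{proof}

Let $D$ be strongly connected with base vertex $\Fm$. We say that a $\CC_\Fm$-module has \emph{type $D$} if $X_\ga$ acts on it bijectively for $\ga\in W_D$, and by zero for every other closed walk $\ga$ at $\Fm$. A strongly connected quiver is the union of its closed walks at any one vertex. So Lemma \ref{lem:quiver} gives, for $M_\Fm\neq0$,
\begin{equation}\label{eq:type}
D(M)=D\iff M_\Fm\text{ has type }D.
\end{equation}

\subsection{The algebra $B_D$}
\begin{Lemma}\label{lem:val}
Let $v$ be centered at $\Fm$. Then $D$ is $v$-geodesic if and only if $v\ge0$ on $R_D$ and $v>0$ on $I_D$. Moreover, $D$ is a region if and only if $K_D\ne0$, and in that case every walk in $W_D$ is taut.
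\end{Lemma}
\begin{proof}
By \eqref{eq:square},
\[
2v(r(\ga,\de))=v(t(\de))-v(t(\ga)).
\]
If $\ga,\de\in W_D$, then $r(\ga,\de)$ is a unit of $R_D$, with inverse $r(\de,\ga)$. These two facts give the first statement. In particular, $K_D\ne0$ for a region.

Conversely, let $\mathfrak p$ be a prime of $R_D$ containing $I_D$. By Chevalley's theorem, some valuation ring of $F$ dominates $(R_D)_{\mathfrak p}$. Its valuation is centered at $\Fm$, and $D$ is geodesic for it.

If $\ga\in W_D$ is not taut, then \eqref{eq:nontaut} gives $c^{-1}=r(\ga,\ga')\in R_D$ with $c\in\Fm$. So $K_D=0$.
\end{proof}

\begin{Proposition}\label{prp:B}
Suppose that every walk in $W_D$ is taut. Then $I_DL_D$ is a two-sided ideal, and $B_D=K_D*H_D$. There is a homomorphism $\pi\colon\CC_\Fm\to B_D$ with image $B_D^+$, and pullback along $\pi$ identifies the category of $B_D$-modules with that of $\CC_\Fm$-modules of type $D$.
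\end{Proposition}
\begin{proof}
Let $S=\{\deg\ga\mid\ga\in W_D\}$, which is a submonoid of $G$, and put $\CC_S=\bigoplus_{g\in S}\CC_g$.

\emph{Step 1: localization.} Let $\ep\in W_D$, and let $\de$ be a taut word with $\deg\de\in S$. Choose $\ga\in W_D$ of the same degree as $\de$. The word $\ep\ga\in W_D$ is taut. By Lemma \ref{lem:comm}(a), $\ep\de$ is taut too. So by Lemma \ref{lem:comm}(b),
\begin{equation}\label{eq:conj}
X_\ep^{-1}X_\de X_\ep\in X_\de R_\Fm^\times.
\end{equation}
Such elements $X_\de$ span $\CC_S$. Hence the multiplicative set $\Sigma=\{X_\ep u\mid\ep\in W_D,\ u\in R_\Fm^\times\}$ consists of normal elements of $\CC_S$, and we can form $\Sigma^{-1}\CC_S$ inside $E$.

This ring is $H_D$-graded and has a unit in each degree. Its degree zero part is a ring, and is spanned over $R_\Fm$ by the elements $X_\ga^{-1}X_\de=r(\ga,\de)$ with $\ga\in W_D$. So the degree zero part is $R_D$, and $\Sigma^{-1}\CC_S=L_D=R_D*H_D$.

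\emph{Step 2: $I_D$ is $H_D$-stable.} If $\de$ is not taut, then $r(\ga,\de)\in\Fm R_D$ by \eqref{eq:nontaut}. So $I_D$ is generated by $\Fm$ and the $r(\ga,\de)$ with $\de$ taut and $\de\notin W_D$. By \eqref{eq:conj}, conjugation by $X_\ep^{\pm1}$ multiplies each such $r(\ga,\de)$ by a unit of $R_\Fm$. It also preserves $\Fm$ and $R_D$. Hence $I_DL_D$ is two-sided and $B_D=K_D*H_D$.

\emph{Step 3: the map $\pi$.} On $\CC_S$ let $\pi$ be the composite $\CC_S\subseteq L_D\to B_D$, and on $\CC_g$ with $g\notin S$ let it be zero. Then $\pi(X_\de)=0$ for every closed walk $\de\notin W_D$. Indeed, either $\deg\de\notin S$, or $X_\de=X_\ga r(\ga,\de)$ with $r(\ga,\de)\in I_D$. A product of closed walks lies in $W_D$ exactly when both factors do. So $\pi$ is multiplicative on the spanning set of elements $X_\de\lambda$ with $\lambda\in R_\Fm$. It kills $\Fm$, and its image is $B_D^+$.

\emph{Step 4: modules.} The pullback of a $B_D$-module has type $D$ by Step 3. Conversely, let $N$ have type $D$. Then $\Sigma$ acts bijectively on $N$, so the action of $\CC_S$ extends uniquely to $L_D$. For $\de\notin W_D$, the element $r(\ga,\de)=X_\ga^{-1}X_\de$ acts by zero. Hence $N$ is a $B_D$-module, and its pullback is the original module, as one sees on the $X_\de\lambda$. Finally, a map that commutes with $\Sigma$ commutes with $\Sigma^{-1}$.
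\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (i) is Lemma \ref{lem:val} together with Proposition \ref{prp:B}.

Let $M$ be a simple weight module, $D=D(M)$, and $\Fm$ the base vertex of $D$. The walks in $W_D$ act bijectively on $M_\Fm$, so they are taut by \eqref{eq:nontaut}. By Proposition \ref{prp:B}, $M_\Fm$ is a nonzero $B_D$-module. Hence $K_D\neq0$, and $D$ is a region.

Now fix any region $D$. By Proposition \ref{prp:cyclic} and \eqref{eq:type}, the simple weight modules with quiver $D$ correspond to the simple $\CC_\Fm$-modules of type $D$. By Proposition \ref{prp:B}, these are the $B_D$-modules that are simple over $B_D^+$. This proves (ii), and (iii) follows from Lemma \ref{lem:quiver}.

For (iv), let $N$ be a finite-dimensional $B_D$-module. Each $X_\ga^{-1}$ acts on $N$ as a polynomial in $X_\ga$. These inverses and $B_D^+$ generate $B_D$, so $N$ is simple over $B_D^+$ if and only if it is simple over $B_D$. Suppose that it is. The commutative algebra $K_D$ has a common eigenvector in $N$, and the homogeneous units of $B_D$ permute its eigenspaces. So $N$ is the direct sum of the eigenspaces $N_z$, where $z$ runs through one finite $H_D$-orbit. It follows that $N$ is induced from $N_z$, and that $N_z$ is simple over $(K_D/\ker z)*\mathrm{Stab}_{H_D}(z)$. Conversely, a module induced in this way is simple, because every submodule is the sum of its eigenspaces.
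\end{proof}

The action on $M(D,N)$ can be written down. For each vertex $x$ of $D$, choose a walk $s_x$ in $D$ from $\Fm$ to $x$. Then $M(D,N)=\bigoplus_xX_{s_x}N$, and an arrow $a\colon x\to y$ of $D$ acts by
\[
X_a\cdot X_{s_x}\nu=X_{s_y}\big(X_{s's_y}^{-1}X_{s'as_x}\,\nu\big)\qquad(\nu\in N),
\]
where $s'$ is any walk in $D$ from $y$ to $\Fm$.

\section{Regions over discrete valuation rings}\label{sec:B}
In this section $R_\Fm$ is a discrete valuation ring. Up to equivalence, its valuation is the only one centered at $\Fm$, and $v(t(\ga))=w(\ga)$. By Lemma \ref{lem:val}, every region has $R_D=R_\Fm$ and $K_D=R/\Fm$. This is the first claim of Theorem \ref{thm:B}.

A region contains both arrows of each unbroken edge at any of its vertices. Indeed, going back and forth along such an edge gives a closed walk with the same degree and length as the empty walk.

\begin{proof}[Proof of Theorem \ref{thm:B}{\rm (i)}]
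Let $D$ be a connected component of the unbroken part of $Q$. Then $W_D$ is the set of all closed walks at $\Fm$ of length zero, so $D$ is a region.

Conversely, let $D$ be a region and $\ga\in W_D$. Read from any vertex, the word $\ga$ is a closed walk, and it meets a broken edge for only finitely many starting vertices. Choose a walk $s$ from $\Fm$ to any other starting vertex. Then $\bar s\ga^ks$ has the same degree as $\ga^k$ and has length $2w(s)$. Hence $k\,w(\ga)\le2w(s)$ for all $k$, and $w(\ga)=0$. So $D$ has no broken arrow. By the remark above, it is a whole component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}{\rm (ii)}]
We use the following observation. Let $\lambda$ be a real function on the arrows of a quiver whose sum along every closed walk is nonnegative. Let $Z$ be the union of the closed walks with sum zero. Then \emph{every} closed walk $\ga$ in $Z$ has sum zero. To see this, complete each arrow of $\ga$ to a closed walk with sum zero. The added pieces, taken in reverse order, form a closed walk $\ga'$ with $\lambda(\ga)+\lambda(\ga')=0$, and both terms are nonnegative. Note also that the components of $Z$ are strongly connected.

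\emph{Step 1: {\rm (a)} and {\rm (b)} produce regions.} Let $D$ be a component of $Q_\theta$, let $\ga\in W_D$, and let $\deg\de=\deg\ga$. The observation, with $\lambda=w-\theta\cdot\deg$, gives
\[
w(\de)\ge\theta\cdot\deg\de=\theta\cdot\deg\ga=w(\ga),
\]
with equality exactly when $\de$ lies in $D$. This proves (a).

For (b), choose $\eta\in\R^n$ that is nonnegative on $\Cone(D)$ and vanishes there exactly on $\Phi$. Apply the observation to $\lambda=\eta\cdot\deg$ on $D$. It shows that a closed walk in $D$ lies in $D_\Phi$ if and only if its degree is in $\Phi$. Now let $\ga$ be a closed walk in a component of $D_\Phi$. Since $D$ is a region, the shortest walks with the same start and degree as $\ga$ are exactly the ones in $D$. Their degree is in $\Phi$, so they lie in the same component of $D_\Phi$.

\emph{Step 2: every region $D'$ lies in a component of some $Q_\theta$.} Let $\ga\in W_{D'}$ pass through all arrows of $D'$. By linear programming duality,
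\[
\max_{\theta\in P}\theta\cdot\deg\ga=\min\Big\{\sum_\de c_\de w(\de)\ \Big|\ c_\de\ge0,\ \sum_\de c_\de\deg\de=\deg\ga\Big\},
\]
where $\de$ runs through the simple cycles of $Q$. The minimum is attained at a rational point $(c_\de)$. Denote its value by $w_0$.

Let $s$ be a closed walk that uses every arrow of $Q$ once; it has degree zero. Let $k$ be a multiple of the denominators of the $c_\de$, and splice $kc_\de$ copies of each $\de$ into $s$. This gives a closed walk of degree $k\deg\ga$ and length $kw_0+w(s)$. Since $\ga^k$ is shortest, $kw(\ga)\le kw_0+w(s)$ for arbitrarily large $k$. So $w(\ga)\le w_0$. Hence $\theta\cdot\deg\ga=w(\ga)$ for some $\theta\in P$, and $D'$ lies in a component of $Q_\theta$.

\emph{Step 3: descent.} Let $D'\subseteq D$ be regions, and let $\ga$ be as in Step 2.

Suppose first that $\deg\ga$ is in the relative interior of $\Cone(D)$. Let $\ep$ be a closed walk at the same vertex that passes through all arrows of $D$. For large $k$ we have $k\deg\ga-\deg\ep\in\Cone(D)$. So for some $j\ge1$, the vector $j(k\deg\ga-\deg\ep)$ is a sum of degrees of cycles of $D$. Splice these cycles into $\ep^j$. The result is a closed walk in $D$ of degree $jk\deg\ga$ that uses all arrows of $D$. It is shortest because $D$ is a region. It therefore lies in $D'$, because $D'$ is a region. Thus $D'=D$.

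Otherwise $\deg\ga$ lies in a proper face $\Phi$. Then $D'$ lies in a component of $D_\Phi$, whose cone has smaller dimension. This can happen at most $n$ times in succession.

\emph{Step 4: the case $n\le2$.} Let $D$ be a component of $Q_\theta$, and let $\Phi$ be a proper face of $\Cone(D)$. It suffices to show that the components of $D_\Phi$ are components of some $Q_{\theta'}$.

If $\dim\Cone(D)\le1$, then $\Phi=\{0\}$. Closed walks of degree zero in a region have length zero. So $D_\Phi$ is the unbroken part of $D$, and $\theta'=0$ works.

If $\dim\Cone(D)=2$, draw $Q$ as the square grid on the torus $\R^2/G$. A closed walk of nonzero degree has nonzero intersection number with some closed walk in $D$, so it meets $D$ at a vertex. Hence all closed walks of nonzero degree in $Q_\theta$ lie in $D$. Take $\eta$ as in Step 1. Then $\eta\cdot\deg\ge0$ on all closed walks in $Q_\theta$. There are finitely many simple cycles, so $\theta'=\theta-\kappa\eta$ lies in $P$ for small $\kappa>0$. Moreover $Q_{\theta'}$ is then the union of the vertices of $Q$ and the closed walks in $Q_\theta$ with $\eta\cdot\deg=0$. Its part in $D$ is $D_\Phi$.
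\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:q}]
(i) The element $u^\ell$ is central and invertible. By Dixmier's lemma it acts on a simple module by a nonzero scalar, so $u$ is diagonalizable. Each orbit has $\ell$ points, and $G$ acts trivially on $R$.

The units $X_1^+$ and $X_2^-$ commute, and monomials in them and their inverses span $E$. So $E$ is commutative, and $B_D$ is a Laurent polynomial ring over $\C$ in $\rank H_D$ variables. The commutative algebra $B_D^+$ has countable dimension, so its simple modules are one-dimensional. Now apply Theorems \ref{thm:A} and \ref{thm:B}(ii).

(ii) By \eqref{eq:cons} there is a function $\phi\colon\Z^2\to\Z$ that increases by $w$ along each step $X_1^+$ or $X_2^-$. Its increments are $G$-periodic. So there is $\theta_0\in\R^2$ with $\phi(x+g)-\phi(x)=\theta_0\cdot g$ for all $g\in G$.

For a closed walk $\ga$, the number $\theta_0\cdot\deg\ga$ is the length of its steps $X_1^+,X_2^-$ minus the length of its steps $X_1^-,X_2^+$. Hence $\theta_0\in P$, and $Q_{\theta_0}$ consists of all arrows $X_1^+$, all arrows $X_2^-$, and all unbroken arrows. This quiver is strongly connected and contains a broken arrow. So $\theta_0\neq0$, and $c\theta_0\notin P$ for $c>1$.

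The closed walk of nonzero degree and length zero confines $P$ to a line. Therefore $P=[-\theta_0,\theta_0]$. For $|c|<1$, the quiver $Q_{c\theta_0}$ is the unbroken part of $Q$. The two remaining regions are $Q_{\pm\theta_0}$. Each has $\ell$ vertices, and its group $H_D$ has rank two.
\end{proof}

\begin{Example}
Let $(\al_1,\al_2)=(-1,1)$. An orbit is a cycle with $\ell$ vertices, and the two edges between the $j$-th pair of neighbors have a common length $w_j$. Let $\bar w$ be the mean of the $w_j$, and suppose that $0<\min w_j<\bar w$. The simple cycles of $Q$ have $2$ or $\ell$ steps. They show that $P$ is the hexagon
\[
|\theta_1|\le\bar w,\qquad|\theta_2|\le\bar w,\qquad|\theta_1+\theta_2|\le2\min w_j.
\]
In the interior of the side $\theta_1+\theta_2=2\min w_j$, the arrows of $Q_\theta$ are the arrows $X_1^+$ and $X_2^+$ of minimal length. So each maximal run of $k$ consecutive minimal $w_j$ gives a one-parameter family of simple modules of dimension $k+1$, on which $X_1^-$ and $X_2^-$ act by zero.
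\end{Example}

\section{Translations in several variables}\label{sec:C}

\begin{proof}[Proof of Theorem \ref{thm:C}{\rm (i)}]
A translation with a fixed point is the identity. So $G$ acts trivially on $R$, and every orbit is admissible. We first show that $E$ is commutative.

For closed walks $\ga$ and $\de$ we have $t(\ga\de)=t(\de\ga)$. By \eqref{eq:square}, $r(\ga\de,\de\ga)$ is a constant. Let $\lc\colon F^\times\to\C^\times$ be the leading coefficient for a degree-lexicographic order. It is multiplicative and invariant under translations. Let $N_i(\ga)$ be the number of letters $X_i^\pm$ in $\ga$. Checking the moves (M1) and (M2) shows that, for any words $\ga,\ga'$ of equal degree,
\[
\lc r(\ga,\ga')=\prod_i\lc(t_i)^{(N_i(\ga')-N_i(\ga))/2}.
\]
Hence $r(\ga\de,\de\ga)=1$, and $E$ is commutative.

It follows that $B_D$ is a Laurent polynomial ring over $K_D$ in $\rank H_D$ variables. The algebras $B_D^+$ and $K_D$ are commutative and countably generated over $\C$, so their simple modules are one-dimensional. By Theorem \ref{thm:A}, the simple weight modules with quiver $D$ are given by the characters of $B_D$, that is, by the pairs $(z,\xi)$.

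If $D$ is $v$-geodesic and $v$ has residue field $\C$, then reduction at $v$ is a character of $K_D$ by Lemma \ref{lem:val}. Conversely, a character of $K_D$ is a map $R_D\to\C$. It extends to a valuation ring of $F$ with residue field $\C$ \cite[Thm.~5.21]{AM}, and Lemma \ref{lem:val} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}{\rm (ii)}]
If $f=0$, put $c=1$. Let $R=\C[h,x_0,\dots,x_s]$ and $\Fm=(h,x_0,\dots,x_s)$. Let $\si_1$ be the translation $h\mapsto h-1$, and let $\si_2=\si_1^{-1}$. For any nonzero $t_1\in R$, the choice $t_2=\si_1(t_1)$ satisfies \eqref{eq:cons}.

Identify the orbit of $\Fm$ with $\Z$ through $j\mapsto\si_1^j(\Fm)$. Then $X_1^+$ and $X_2^-$ move up, and $X_1^-$ and $X_2^+$ move down. Both edges between $j$ and $j+1$ have the label $\tau_j=\si_1^{-j}(t_1)$. We call these two edges \emph{level $j$}. Let $n_j(\ga)$ be the number of steps of $\ga$ at level $j$. Checking the two moves gives
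\begin{equation}\label{eq:tau}
r(\ga,\de)=\prod_j\tau_j^{(n_j(\de)-n_j(\ga))/2}.
\end{equation}
The ideals $(h-j)^2$ are pairwise comaximal. So we can choose $t_1$ with
\[
\tau_{-1}\equiv\tau_{s+2}\equiv h\ \ (\mathrm{mod}\ h^2),\qquad\tau_j\equiv x_0^{c-1}x_j\ \ (\mathrm{mod}\ h)\quad(0\le j\le s),\qquad\tau_{s+1}\equiv f\ \ (\mathrm{mod}\ h).
\]
Let $D$ have the vertices $0,\dots,s+1$ and the arrows $X_1^+,X_2^+$ at the levels $0,\dots,s$. All these arrows are broken. The walks in $W_D$ have degrees $(k,k)$ with $k\ge0$, so $H_D\cong\Z$. It remains to identify $\Specm(K_D)$ with $Y$.

Take a walk in $W_D$ that visits all vertices, and compare the walks obtained from it by inserting a loop of degree $(1,1)$ at one of the levels $-1,\dots,s+1$. By \eqref{eq:tau},
\[
(\tau_j/\tau_0)^{\pm1}\in R_D\quad(0\le j\le s),\qquad\tau_{-1}/\tau_0\in I_D,\qquad\tau_{s+1}/\tau_0\in I_D.
\]
Also by \eqref{eq:tau}, the elements $(\tau_j/\tau_0)^{\pm1}$ generate $K_D$. So a character of $K_D$ is determined by its values $z_j\ne0$ on the $\tau_j/\tau_0$.

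Since $\tau_{-1}\in R_\Fm^\times h$, we have $h/\tau_0\in I_D$. Hence $y_j=x_0^{c-1}x_j/\tau_0$ lies in $R_D$ and takes the value $z_j$, while $f/\tau_0$ lies in $I_D$. The identity $f(y_0,\dots,y_s)=y_0^{c-1}f/\tau_0$ now shows that $z\in Y$.

Conversely, let $z\in Y$. Let $v$ be the lexicographic valuation for the coordinates $h$, $x_0$, $x_1/x_0-z_1,\dots,x_s/x_0-z_s$, in which all these have positive value and $v(h)$ exceeds every multiple of $v(x_0)$. It is centered at $\Fm$ and has residue field $\C$. We have
\[
v(\tau_j)=c\,v(x_0)\quad(0\le j\le s),\qquad v(\tau_{s+1})>c\,v(x_0),\qquad v(\tau_{-1})=v(\tau_{s+2})=v(h).
\]
A word $\de$ of degree $(k,k)$ with $k\ge0$ has at least $2k$ letters, with equality only if all of them are $X_1^+$ or $X_2^+$. If $\de$ reaches level $-1$ or $s+2$, its length is at least $v(h)$. Otherwise each step has length at least $c\,v(x_0)$, with equality only at the levels $0,\dots,s$. So $v(t(\de))\ge2kc\,v(x_0)$, with equality exactly when $\de\in W_D$. Thus $D$ is $v$-geodesic, and reduction at $v$ gives the point $z$.
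\end{proof}

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}
In both examples $\mu_{ij}=1$, and $R=\bigoplus_{j\ge0}R_j$ is a graded domain with $R_0=\C$. The $\si_i$ preserve the grading, $t_i\in R_1$, and $\Fm=R_{>0}$.

Give $X_i^+$ degree $0$ and $X_i^-$ degree $1$. This makes $\tilde\CA$ an $\N$-graded algebra. The set $T$ consists of homogeneous elements, so $\CI$ is homogeneous by Lemma \ref{lem:ratio}(a). Hence $\CA$ is $\N$-graded. Its degree zero part is the $\C$-subalgebra $\CA^+$ generated by the $X_i^+$. The projection $\CA\to\CA^+$ is a surjective homomorphism that kills $\Fm$. So it suffices to map $\CA^+$ onto $\Lambda$.

\begin{proof}[Proof of Theorem \ref{thm:D}{\rm (i)}]
Let $R=\C[\hbar,h_1,\dots,h_d]$ and $n=2d$. Let $\si_{2j-1}$ send $h_j$ to $h_j+\hbar$ and fix the other variables. Put
\[
\si_{2j}=\si_{2j-1}^{-1},\qquad t_{2j-1}=h_j,\qquad t_{2j}=h_j+\hbar.
\]
These data satisfy \eqref{eq:cons}. Write $\Lambda=\C\langle y_j,\partial_j\mid1\le j\le d\rangle$. The assignment
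\[
\hbar\mapsto1,\qquad h_j\mapsto y_j\partial_j,\qquad X_{2j-1}^+,\,X_{2j}^-\mapsto\partial_j,\qquad X_{2j-1}^-,\,X_{2j}^+\mapsto y_j
\]
respects the relations of $\tilde\CA$. It sends $T$ to nonzero elements of the domain $\Lambda$, so it kills $\CI$ by Lemma \ref{lem:ratio}(a). Its restriction to $\CA^+$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}{\rm (ii)}]
Let $L=\C[\phi_x^{\pm1}\mid x\in\Z^2]$, and let $R=\C+uL[u]$, graded by the degree in $u$. This domain is integrally closed. Indeed, an element of its fraction field that is integral over $R$ lies in $L[u]$, and its constant term is integral over $\C$. Put
\[
\si_y(\phi_x)=\phi_{x-y},\qquad\si_y(u)=u,\qquad t_1=u\,\phi_{\Be_1}/\phi_0,\qquad t_2=u\,\phi_0/\phi_{\Be_2}.
\]
Both sides of the first equation in \eqref{eq:cons} equal $u^2\phi_{\Be_1}/\phi_{\Be_2}$, and the second equation is vacuous.

Let $\de$ be a nonempty word in $X_1^+$ and $X_2^+$, and consider the exponent of $\phi_x$ in the monomial $t(\de)$. At $x=0$ it is $-1$ or $1$, according to the direction of the first step. At an interior point of the path it is $\pm2$ if the path turns there and $0$ if it does not. So, among the words of a given degree, $t(\de)$ determines $\de$.

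Fix one word $\ga$ of that degree. By \eqref{eq:square}, the elements $r(\ga,\de)$ are nonzero scalar multiples of pairwise distinct Laurent monomials in the $\phi_x$. So the $X_\de=X_\ga r(\ga,\de)$ are linearly independent over $\C$. Hence $\CA^+$ is the free algebra on $X_1^+$ and $X_2^+$.
\end{proof}

\section{Conclusion and further directions}\label{sec:end}
On an admissible orbit, the simple weight modules of a TGWA are governed by shortest paths. The connected components of \cite{Har16} are the regions in which all paths have length zero. The other regions account for the modules with inner breaks. Over a Dedekind domain these occur only on finite orbits. In higher dimension they occur on infinite orbits as well.

Theorem \ref{thm:D} rules out a classification of this kind for arbitrary orbits, even over polynomial rings. It does leave one case open. The ring in part (ii) is not noetherian, and the Weyl algebras in part (i) have no finite-dimensional modules. We have not been able to settle the following.

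\begin{Problem}
Let $R$ be a finitely generated $\C$-algebra. Classify the simple weight modules with finite-dimensional weight spaces on orbits that are not admissible.
\end{Problem}

\begin{Problem}
For $n\ge3$, is the operation (b) in Theorem \ref{thm:B}(ii) ever needed, or do the consistency equations force every region to be a component of some $Q_\theta$?
\end{Problem}

\end{document}
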